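\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ra}{\mathrm{R}}
\newcommand{\ARa}{\tilde{\mathrm{R}}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[A universal sequence from the generic tensor]{A universal sequence of tensors\\ from the powers of the generic tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponent $\sigma(T)$ of a tensor $T\in\F^d\ot\F^d\ot\F^d$ measures how fast the rank of its Kronecker powers grows. Kaski and Micha\l{}ek [ITCS 2025] showed that, over an infinite field, the worst-case exponent $\sigma(d)=\sup_T\sigma(T)$ is the exponent of an explicit sequence of zero-one-valued tensors.

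We give a simpler proof of this theorem by changing the sequence. We take the Kronecker powers of a single tensor, the one whose entries are indeterminates, and absorb the monomials into the third tensor factor. The theorem then follows by applying subadditivity of asymptotic rank to Lagrange's interpolation formula. No estimate uniform over a family of tensors is needed. The proof is self-contained, recovers the universality of the original sequence, and extends to prescribed supports and to finite fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exponents of tensors and universal sequences}

Let $\F$ be an infinite field and let $d\geq 2$. Write $\Ra$ for tensor rank and $\boxtimes$ for the Kronecker product. The \emph{asymptotic rank} and the \emph{exponent} of a nonzero tensor $T\in\F^{d\times d\times d}=\F^d\ot\F^d\ot\F^d$ are
\[
\ARa(T)=\lim_{q\to\infty}\Ra(T^{\boxtimes q})^{1/q}
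\qquad\text{and}\qquad
\sigma(T)=\log_d\ARa(T)\,.
\]
Exponents of small tensors determine the exponent $\omega$ of matrix multiplication~\cite{Strassen1988} and bound the complexity of hard problems such as set cover~\cite{BK,Pratt}. The worst case in a given format is $\sigma(d)=\sup_T\sigma(T)$. The extended form~\cite[Problem~15.5]{BCS} of Strassen's asymptotic rank conjecture~\cite{Strassen1994} is the assertion that $\sigma(d)=1$ for all $d$.

One would like to replace the supremum by a concrete object. Kaski and Micha\l{}ek~\cite{KM} did so with a sequence. For a sequence $\cT=(T_q:q=1,2,\ldots)$ of nonzero tensors $T_q\in\F^{s_q\times s_q\times s_q}$, the exponent $\sigma(\cT)$ is the least $\sigma\geq0$ with $\Ra(T_q)\leq s_q^{\sigma+o(1)}$. Thus, when $s_q\to\infty$,
\[
\sigma(\cT)=\limsup_{q\to\infty}\frac{\log\Ra(T_q)}{\log s_q}\,.
\]

\begin{Thm}[Main; Kaski and Micha\l{}ek {\cite[Theorem~3]{KM}}]
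\label{thm:main}
For every $d\geq1$, some explicit sequence of zero-one-valued tensors has exponent exactly $\sigma(d)$.
\end{Thm}

\subsection{Our results---one tensor and its powers}

We give a short proof of Theorem~\ref{thm:main}. Let $X=(x_{i,j,k})$ be the \emph{generic tensor}, the $d\times d\times d$ array of commuting indeterminates. Every entry of $X^{\boxtimes q}$ is a monomial of degree $q$. Treating this monomial as part of the third index turns $X^{\boxtimes q}$ into a zero-one-valued tensor $V_q$ over $\F$. We prove that $\cV_d=(V_q:q=1,2,\ldots)$ has exponent $\sigma(d)$, and that moreover
\begin{equation}
\label{eq:inf}
d^{\sigma(d)}=\lim_{q\to\infty}\Ra(V_q)^{1/q}=\inf_{q\geq1}\Ra(V_q)^{1/q}\,.
\end{equation}

\subsection{Overview of techniques}

We define rank for arrays of polynomials by allowing polynomials in the third factor only. Then $\Ra(V_q)=\Ra(X^{\boxtimes q})$, so the growth rate of the entire sequence is the single number $\ARa(X)$. This number is at least $d^{\sigma(d)}$, because $X$ specializes to every tensor. On the other hand, Lagrange's formula writes $X^{\boxtimes p}$ as a combination of $(p+1)^{d^3}$ tensors $S^{\boxtimes p}$ with $S\in\F^{d\times d\times d}$. Subadditivity of asymptotic rank gives
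\[
d^{\sigma(d)p}\ \leq\ \ARa(X)^p\ \leq\ (p+1)^{d^3}d^{\sigma(d)p}\,,
\]
and we take $p$\textsuperscript{th} roots.

\subsection{Further results}

The sequence $\cU_d$ constructed in~\cite{KM} has the same sizes as $\cV_d$, and the same ranks up to a factor polynomial in $q$, so its universality follows at once (Corollary~\ref{cor:km}). Our proof also applies to tensors with a prescribed support, and to finite fields, which are outside the hypotheses of Theorem~\ref{thm:main} (Corollary~\ref{cor:variants}).

\subsection{Related work}

The closest work is~\cite{KM}, whose first arXiv version we use for numbering and comparison. The central idea is theirs: the $q$\textsuperscript{th} powers of all tensors of one format are governed, through interpolation, by polynomially many zero-one-valued tensors. They take the direct sum of the coefficients of $X^{\boxtimes q}$, identify the span of these coefficients by duality with homogeneous polynomials \cite[Lemmas~9 and~14, Proposition~15]{KM}, and compare ranks in both directions as $q$ grows \cite[Lemma~17, Theorem~23]{KM}. Their upper bound applies the estimate $\Ra(S^{\boxtimes q})\leq d^{\sigma(d)q+o(q)}$ to tensors $S$ that themselves vary with $q$. It therefore needs the error term to be uniform in $S$, a point that is not discussed in that version.

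Such uniformity can be obtained by the double-blocking argument with which Christandl, Hoeberechts, Nieuwboer, Vrana, and Zuiddam \cite[Theorem~2.2]{CHNVZ} prove that the supremum of asymptotic rank over a set equals the supremum over its Zariski closure. They expand a fixed power of a tensor in polynomially many powers of other tensors, raise the expansion to a second power, and estimate the resulting mixed products. Our Theorem~\ref{thm:generic} is an analogue of their result for the generic tensor, and it follows their pattern of expanding a fixed power first.

Our contribution is to choose the universal sequence so that it is itself a sequence of powers. Two textbook facts, Fekete's lemma and subadditivity of asymptotic rank (see e.g.~\cite{WZ}), then replace both the comparison of ranks at growing $q$ and the uniformity argument. The direct sum and the description of the span are not needed either.

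Trading a polynomial parameter for a polynomial factor in the rank goes back to Bini's work on border rank~\cite{Bini}. The first term $V_1$ of our sequence is the universal bilinear map behind Strassen's bound $\sigma(d)\leq2\omega/3$; see~\cite{Strassen1988} and \cite[Section~3.2]{Brand}, as well as Alman and Li~\cite{AL} for an improved bound. Sheshadri \cite[Section~4]{Sheshadri} compares asymptotic rank over a commutative ring with asymptotic rank over its residue fields. In contrast to rank over a ring, our rank keeps two of the three factors over $\F$, which makes it an ordinary tensor rank over $\F$.

\subsection{Organization of this paper}

Section~\ref{sect:prelim} checks the standard properties of rank for polynomial entries. Section~\ref{sect:main} proves Theorem~\ref{thm:main}. Section~\ref{sect:further} contains the further results, on which the proof does not depend.

\section{Preliminaries}
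\label{sect:prelim}

Let $[d]=\{1,\ldots,d\}$ and $P=\F[x_\delta:\delta\in[d]^3]$. A \emph{polynomial tensor} of size $s$ is an array $T\in P^{s\times s\times s}$. Its \emph{rank} $\Ra(T)$ is the least $r$ such that
\[
T=\sum_{\ell=1}^r u_\ell\ot v_\ell\ot w_\ell
\qquad\text{with $u_\ell,v_\ell\in\F^s$ and $w_\ell\in P^s$}\,,
\]
where $(u\ot v\ot w)_{i,j,k}=u_iv_jw_k$. Clearly $\Ra(T)\leq s^2$. Kronecker products are given by the usual formula $(T\boxtimes T')_{(i,i'),(j,j'),(k,k')}=T_{i,j,k}T'_{i',j',k'}$, with the product taken in $P$, and $T^{\boxtimes0}$ is the scalar~$1$. Adding and multiplying decompositions shows that
\begin{equation}
\label{eq:sub}
\Ra(T+T')\leq\Ra(T)+\Ra(T')\,,\qquad \Ra(T\boxtimes T')\leq\Ra(T)\,\Ra(T')\,.
\end{equation}
If an $\F$-linear map $\varphi:P\to P$ is applied to every entry, then
\begin{equation}
\label{eq:lin}
\Ra(\varphi(T))\leq\Ra(T)\,,
\end{equation}
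because we may apply $\varphi$ to the entries of each $w_\ell$. In particular, if the entries of $T$ lie in a subspace $W\subseteq P$, then projecting onto $W$ shows that $\Ra(T)$ is the ordinary rank of $T$ in $\F^s\ot\F^s\ot W^s$. The case $W=\F$ says that constant tensors keep their usual rank.

By \eqref{eq:sub} and Fekete's lemma, every polynomial tensor has an asymptotic rank
\begin{equation}
\label{eq:fekete}
\ARa(T)=\lim_{q\to\infty}\Ra(T^{\boxtimes q})^{1/q}=\inf_{q\geq1}\Ra(T^{\boxtimes q})^{1/q}\,.
\end{equation}
The next lemma is standard for constant tensors, and the usual proof carries over. For $S\in\F^{d\times d\times d}$, we write $T(S)$ for the result of substituting $x_\delta=S_\delta$ in $T$.

\begin{Lem}[Standard properties of asymptotic rank]
\label{lem:standard}
Let $T,T'$ be polynomial tensors of the same size. Then
\begin{enumerate}
\item[(i)] $\ARa(T^{\boxtimes p})=\ARa(T)^p$ for all $p\geq1$;
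\item[(ii)] $\ARa(fT)\leq\ARa(T)$ for all $f\in P$, and $\ARa(T(S))\leq\ARa(T)$ for all $S\in\F^{d\times d\times d}$;
\item[(iii)] $\ARa(T+T')\leq\ARa(T)+\ARa(T')$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) is immediate from \eqref{eq:fekete}. Part (ii) follows from \eqref{eq:lin}, since $(fT)^{\boxtimes q}=f^qT^{\boxtimes q}$ and $T(S)^{\boxtimes q}=T^{\boxtimes q}(S)$. For (iii), let $a>\ARa(T)$ and $b>\ARa(T')$, and choose $C$ with $\Ra(T^{\boxtimes j})\leq Ca^j$ and $\Ra(T'^{\boxtimes j})\leq Cb^j$ for all $j\geq0$. As $P$ is commutative, reordering the factors of a Kronecker product only permutes its indices. Expanding the power and using \eqref{eq:sub}, we get
\[
\Ra\bigl((T+T')^{\boxtimes q}\bigr)\leq\sum_{j=0}^q\binom qj\Ra\bigl(T^{\boxtimes j}\bigr)\Ra\bigl(T'^{\boxtimes(q-j)}\bigr)\leq C^2(a+b)^q\,.\qedhere
\]
\end{proof}

\section{A universal sequence from the generic tensor}
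\label{sect:main}

\subsection{The asymptotic rank of the generic tensor}

Recall that $X\in P^{d\times d\times d}$ has entries $X_\delta=x_\delta$.

\begin{Thm}[The generic tensor is universal]
\label{thm:generic}
We have $\ARa(X)=\rho$, where $\rho=\sup_{S\in\F^{d\times d\times d}}\ARa(S)$.
\end{Thm}

\begin{proof}
Since $X(S)=S$, Lemma~\ref{lem:standard}(ii) gives $\rho\leq\ARa(X)$.

Fix $p\geq1$ and a set $A\subseteq\F$ of $p+1$ elements. The entries of $X^{\boxtimes p}$ are monomials of degree at most $p$ in each variable, so Lagrange's formula, applied to each variable, gives
\begin{equation}
\label{eq:lagrange}
X^{\boxtimes p}=\sum_{S\in A^{d\times d\times d}}\lambda_S\,S^{\boxtimes p}\,,
\qquad\text{where}\quad
\lambda_S=\prod_{\delta\in[d]^3}\ \prod_{a\in A\setminus\{S_\delta\}}\frac{x_\delta-a}{S_\delta-a}\in P\,.
\end{equation}
By Lemma~\ref{lem:standard},
\[
\ARa(X)^p=\ARa(X^{\boxtimes p})\leq\sum_{S\in A^{d\times d\times d}}\ARa(S)^p\leq(p+1)^{d^3}\rho^p\,.
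\]
Take $p$\textsuperscript{th} roots and let $p\to\infty$.
\end{proof}

\subsection{The explicit sequence and the main theorem}

Let $M_q$ be the set of monomials of degree $q$ in $P$, so that $1\leq|M_q|\leq(q+1)^{d^3}$.

\begin{Def}[The sequence $\cV_d$]
\label{def:V}
For $I,J,K\in[d]^q$ and $m\in M_q$, let
\[
(V_q)_{I,J,(K,m)}=
\begin{cases}
1&\text{if $m=x_{i_1,j_1,k_1}x_{i_2,j_2,k_2}\cdots x_{i_q,j_q,k_q}$},\\
0&\text{otherwise}.
\end{cases}
\]
Pad the first two factors with zeros, which does not affect rank, so that all three have dimension $s_q=d^q|M_q|$. Put $\cV_d=(V_q:q=1,2,\ldots)$.
\end{Def}

The sequence is explicit in the sense of~\cite{KM}. To compute an entry, count how often each triple occurs among the $(i_\ell,j_\ell,k_\ell)$ and compare with the exponents of $m$. For fixed $d$ this takes time polynomial in $\log s_q$, and so does listing $M_q$. We can now prove Theorem~\ref{thm:main} in the following form.

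\begin{Thm}[Main; The sequence $\cV_d$ is universal]
\label{thm:mainintext}
For every $d\geq1$ we have $\sigma(\cV_d)=\sigma(d)$.
\end{Thm}

\begin{proof}
Let $d\geq2$. The entries of $X^{\boxtimes q}$ lie in the span $W$ of $M_q$. Before padding, $V_q$ is just $X^{\boxtimes q}\in\F^{d^q}\ot\F^{d^q}\ot W^{d^q}$ written in the monomial basis of $W$. Hence $\Ra(V_q)=\Ra(X^{\boxtimes q})$, and Theorem~\ref{thm:generic} gives
\[
\frac{\log\Ra(V_q)}{\log s_q}=\frac{q\log\rho+o(q)}{q\log d+O(\log q)}\ \longrightarrow\ \log_d\rho=\sigma(d)\,.
\]
In the degenerate case $d=1$, the sequence $\cV_1$ is the sequence of powers of the scalar $1$, which up to scaling is the only nonzero tensor, so there is nothing to prove.
\end{proof}

For $d\geq 2$, the identity $\Ra(V_q)=\Ra(X^{\boxtimes q})$ together with \eqref{eq:fekete} and Theorem~\ref{thm:generic} also proves \eqref{eq:inf}. The uniform estimate mentioned in the introduction is now a consequence: by \eqref{eq:lin}, every $S\in\F^{d\times d\times d}$ satisfies $\Ra(S^{\boxtimes q})\leq\Ra(V_q)=d^{\sigma(d)q+o(q)}$.

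\begin{Exa}[The first term]
We have $V_1=\sum_{i,j}e_i\ot e_j\ot w_{i,j}$ with linearly independent vectors $w_{i,j}=(x_{i,j,k})_{k\in[d]}$. This is the tensor of the map $(u,v)\mapsto u\ot v$, and it has rank $d^2$. Its ordinary $q$\textsuperscript{th} power over $\F$ has rank $d^{2q}$ and corresponds to using fresh indeterminates in every factor. The tensor $V_q$ reuses the same commuting indeterminates, and so its third factor has dimension only $d^{q+o(q)}$.
\end{Exa}

\section{The composition basis, supports, and finite fields}
\label{sect:further}

Let $d\geq2$ and write $X^{\boxtimes q}=\sum_{m\in M_q}m\,T^{(m)}$ with constant tensors $T^{(m)}$. These tensors form the composition basis of~\cite{KM}, and the sequence $\cU_d$ of that paper has the terms $U_q=\bigoplus_{m\in M_q}T^{(m)}$.

\begin{Cor}[The original sequence {\cite[Theorem~23]{KM}}]
\label{cor:km}
We have $\Ra(V_q)\leq\Ra(U_q)\leq|M_q|\,\Ra(V_q)$. Consequently $\sigma(\cU_d)=\sigma(d)$.
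\end{Cor}

\begin{proof}
Applying $e_{I,m}\mapsto e_I$ to the first two factors of $U_q$ yields $V_q$ without its padding, which gives the first inequality. Taking the coefficient of $m$ is a linear map, so $\Ra(T^{(m)})\leq\Ra(X^{\boxtimes q})=\Ra(V_q)$ by \eqref{eq:lin}. Summing over $m$ gives the second. Finally, $U_q$ has size $s_q$, and $|M_q|=s_q^{o(1)}$.
\end{proof}

For a nonempty $\Delta\subseteq[d]^3$, let $\sigma(\Delta)$ be the supremum of $\sigma(S)$ over the nonzero $S\in\F^{d\times d\times d}$ with support contained in $\Delta$. For infinite fields the next statement is \cite[Theorem~4]{KM}.

\begin{Cor}[Any support and any field]
\label{cor:variants}
Over every field $\F$, finite or infinite, and for every nonempty $\Delta\subseteq[d]^3$, some explicit sequence of zero-one-valued tensors has exponent $\sigma(\Delta)$.
\end{Cor}

\begin{proof}
Keep only the variables $x_\delta$ with $\delta\in\Delta$, and set the other entries of $X$ to zero. If $\F$ is infinite, Section~\ref{sect:main} applies with the grid $A^\Delta$ in place of $A^{d\times d\times d}$.

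If $|\F|=t$ is finite, also replace $P$ by its quotient modulo the polynomials $x_\delta^t-x_\delta$. Section~\ref{sect:prelim} remains valid, since the quotient is a commutative $\F$-algebra on which substitution is well defined. The $t^{|\Delta|}$ monomials with all exponents below $t$ form a basis $M$ of the quotient, and $M$ is closed under multiplication. Definition~\ref{def:V} with $M$ in place of $M_q$ therefore gives an explicit zero-one-valued tensor of size $d^qt^{|\Delta|}$ and rank $\Ra(X^{\boxtimes q})$. As all exponents are below $t$, formula \eqref{eq:lagrange} holds for every $p$ with $A=\F$. It has $t^{|\Delta|}$ terms, and the proofs of Theorems~\ref{thm:generic} and~\ref{thm:mainintext} conclude as before.
\end{proof}

\end{document}
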